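\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FPC}{\textup{\textsf{FP+C}}}
\newcommand{\STCC}{\textup{\textsf{STC+C}}}
\newcommand{\PTIME}{\textup{\textsf{PTIME}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Cprim}{\CC^*_{\mathrm{prim}}}
\newcommand{\ifp}{\operatorname{ifp}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\lex}{\mathrm{lex}}

\title{Capturing Polynomial Time by Contracting Smallest Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

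\begin{document}

\begin{abstract}
Gru{\ss}ien's Modular Decomposition Theorem concerns graph classes that are
closed under induced subgraphs. It says that fixed-point logic with counting
canonizes such a class as soon as it canonizes the prime members, colored with
binary relations on an ordered set. We give a short proof that does not use the
modular decomposition. The smallest modules with more than one vertex divide any
graph into blocks that are complete, edgeless or prime. A single loop contracts
these blocks and keeps a numbered copy of everything it has contracted. We also
shorten the argument for prime permutation graphs, and so obtain a short proof
that the logic captures polynomial time on permutation graphs.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive complexity theory compares what can be computed with what can be
expressed in a logic. Its best-known question, due to Chandra and
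Harel~\cite{CH82}, asks for a logic that expresses exactly the polynomial-time
properties of finite structures, that is, one that \emph{captures} $\PTIME$.

In the presence of a linear order, fixed-point logic does
this~\cite{Imm86,Var82}. Without an order, even fixed-point logic with counting
($\FPC$) falls short~\cite{CFI92}. It does suffice on every class in which it
can define an ordered copy of each member. Such \emph{definable canonizations}
are known for interval graphs~\cite{Lau10}, for classes with an excluded
minor~\cite{Gro17} and for classes of bounded rank width~\cite{GN19}.

Gru{\ss}ien~\cite{Gru19} found a general tool for classes $\CC$ that are closed
under induced subgraphs. By her Modular Decomposition Theorem, $\CC$ has a
definable canonization if the suitably colored prime graphs of $\CC$ have one.
She deduced that $\FPC$ captures $\PTIME$ on permutation graphs. Her proof first
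defines Gallai's modular decomposition~\cite{Gal67}, using several of Gallai's
structure theorems and an analysis of the modules spanned by two vertices. A
recursion along the decomposition then assembles the ordered copy. The recent
$\FPC$-canonization of graphs of twin-width~$1$ by Heinrich, Lichter, Pakhomenko
and Ra{\ss}mann~\cite{HLPR26} also defines the modular decomposition tree and
reads the copy off this tree.

We prove the Modular Decomposition Theorem, with the same hypothesis and
conclusion, without the tree. We contract the smallest modules that have more
than one vertex, and repeat until one vertex is left. The graph theory this needs
is one elementary lemma (Lemma~\ref{lem:blocks}). Gallai's theorem, strong
modules, edge classes and the distinction between connected and disconnected
graphs all disappear. The logical part is one loop with one invariant: every
contracted set is a module, and we hold a numbered copy of the graph it induces.
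The only result quoted in the proof is the textbook fact that formulas can be
pulled back along transductions.

Contracting small modules first is an old idea in isomorphism testing. Following
Colbourn~\cite{Col81}, Guo, Gavrilyuk and Ponomarenko~\cite{GGP23} divide a
permutation graph into twin classes or, if it has no twins, into uniquely
orientable subgraphs. Our blocks are an analog for arbitrary graphs.
Schweitzer~\cite{Sch17} reduces isomorphism testing to colored prime graphs for
a general family of decompositions into modules. Lemma~\ref{lem:blocks} itself
rests on standard properties of modules (see~\cite{HP10}), and we regard it as
folklore. From~\cite{Gru19} we keep the use of numbered graphs as colors and the
sorting of colors in complete and edgeless graphs. We remove parameters by a
lexicographic minimum, as in~\cite[Lemma~3.3.18]{Gro17}. Our contribution is to
run the contraction inside $\FPC$, where it replaces both the definition of the
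tree and the recursion along it. For prime permutation graphs we use
Gru{\ss}ien's definition of an order, with a shorter proof that it is total.

\subsection*{Structure}
Section~\ref{sec:basic} fixes the terminology. Blocks are introduced and defined
in $\FPC$ in Section~\ref{sec:blocks}. Section~\ref{sec:mdt} contains the proof
of the Modular Decomposition Theorem and two variations, and
Section~\ref{sec:perm} treats permutation graphs.

\section{Basic Definitions and Notation}\label{sec:basic}

Our terminology is that of~\cite{Gru19}. We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Graphs and LO-Colored Graphs}
Graphs are finite, non-empty, undirected and without loops. We write $uv$ for
the pair $\{u,v\}$ and $G[X]$ for the subgraph induced by~$X$. Classes are
closed under isomorphism.

An \emph{LO-colored graph} is a structure $H^*=(V,E,M,\trianglelefteq,L)$ whose
universe is the disjoint union of $V$ and $M$. Here $(V,E)$ is a graph, the
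\emph{underlying graph}; $\trianglelefteq$ is a linear order on the non-empty
set $M$; and $L\subseteq V\times M^2$. The \emph{color} of a vertex $v$ is the
relation $L_v=\{(a,b)\mid (v,a,b)\in L\}$.

For binary relations $C\ne C'$ on a linearly ordered set, let $C<_{\lex}C'$ if
the lexicographically first pair in their symmetric difference lies in $C'$.
This is a linear order, and the comparison is expressible in first-order logic.

\subsection{Logics and Transductions}
We assume familiarity with $\FPC$; see~\cite{Gro17}. Variables range over the
universe of a structure $A$ or over its ordered \emph{number sort}
$N(A)=\{0,\dots,|A|\}$, and relation variables may mix the two sorts. We write
$\#\bar u\,\varphi$ for the number of tuples $\bar u$ that satisfy $\varphi$,
and $\ifp$ for the inflationary fixed-point operator. Addition is definable. All
formulas in this paper are $\FPC$-formulas.

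A \emph{transduction} $\Theta(\bar X)$ defines one structure inside another. It
consists of formulas $\theta_{\mathrm{dom}}$, $\theta_U$, $\theta_\approx$ and a
formula $\theta_R$ for each relation symbol $R$ of the target. They may contain
the individual or relation variables $\bar X$ as \emph{parameters}. A value
$\bar P$ of $\bar X$ is \emph{admissible} in $A$ if $\theta_{\mathrm{dom}}$
holds and $\theta_U$ defines a non-empty set of tuples. The elements of
$\Theta[A,\bar P]$ are then these tuples, identified according to the
equivalence relation generated by $\theta_\approx$. The relation $R$ holds of
given elements if $\theta_R$ holds of some representatives. We omit
$\theta_{\mathrm{dom}}$ when it is always true.

\begin{proposition}[Transduction Lemma, see {\cite[Section~2.4]{Gro17}}]
\label{prop:pull}
For every transduction $\Theta(\bar X)$ and every formula
$\varphi(x_1,\dots,x_k,\bar p)$ of the target vocabulary, with structure
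variables $x_j$ and number variables $\bar p$, there is a formula
$\varphi^{-\Theta}$ with the following property. For admissible $\bar P$, we
have
$A\models\varphi^{-\Theta}[\bar P,\bar a_1,\dots,\bar a_k,\bar\imath\,]$
if and only if the tuples $\bar a_j$ represent elements $b_j$ of
$\Theta[A,\bar P]$, the numbers $\bar\imath$ lie in its number sort, and
$\Theta[A,\bar P]\models\varphi[b_1,\dots,b_k,\bar\imath\,]$.
\end{proposition}

We call $\varphi^{-\Theta}$ the \emph{pull-back} of $\varphi$. The usual
statement represents each free number variable by a tuple of digits. We need
only values in $N(A)$, so we have set the higher digits to~$0$.

\subsection{Canonization}
An \emph{ordered copy} of $A$ is a structure isomorphic to $A$ together with a
linear order $\le$ of its universe. A \emph{parameterized canonization} of a
class is a transduction $\Theta(\bar x)$ with individual variables as
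parameters, such that every member $A$ has an admissible tuple and every
admissible tuple yields an ordered copy of $A$. If there are no parameters,
$\Theta$ is an \emph{$\FPC$-canonization}. Formulas respect isomorphisms, so an
$\FPC$-canonization automatically sends isomorphic structures to isomorphic
ordered copies.

Every polynomial-time property of ordered graphs is definable in fixed-point
logic~\cite{Imm86,Var82}. Pulling the definition back shows that $\FPC$ captures
$\PTIME$ on every graph class with an $\FPC$-canonization.

\section{Defining the Blocks in FP+C}\label{sec:blocks}

This section contains all the graph theory needed for the main theorem. We
recall modules, divide a graph into blocks, and define the blocks by a formula.

\subsection{Modules and Quotients}
Let $G=(V,E)$ be a graph. A vertex $z$ \emph{splits} $A\subseteq V$ if
$z\notin A$ and $z$ has both a neighbor and a non-neighbor in $A$. A
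\emph{module} is a non-empty set that no vertex splits. The graph is
\emph{prime} if its only modules are $V$ and the singletons.

Let $\CP$ be a partition of $V$ into modules. Two distinct parts are joined
either by all possible edges or by none. The \emph{quotient} $G/\CP$ has the
parts as vertices, adjacent in the first case. The following facts are immediate
from the definitions.

\begin{observation}\label{obs:basic}\leavevmode
\begin{enumerate}
\item If $A$ is a module of $G$, then every module of $G[A]$ is a module of $G$.
\item Any set consisting of one vertex from each part induces a copy of $G/\CP$.
\item If $B$ is a module of $G/\CP$, then $\bigcup B$ is a module of $G$.
\end{enumerate}
\end{observation}

\subsection{Blocks}
If $|V|\ge2$, let $s$ be the least size of a module with at least two vertices;
it exists because $V$ is a module. Write $u\sim v$ if $u=v$ or some module of
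size $s$ contains $u$ and~$v$. If $|V|=1$, let $\sim$ be equality.

\begin{lemma}\label{lem:blocks}
The relation $\sim$ is an equivalence relation. Each class is a module and
induces a complete graph, an edgeless graph, or a prime graph with at least four
vertices.
\end{lemma}

\begin{proof}
We may assume $|V|\ge 2$. Suppose first that $s=2$, and let $\{u,v\}$ and
$\{v,w\}$ be distinct modules of size~$2$. Then
\[
uv\in E\iff uw\in E\iff vw\in E .
\]
So $v$ does not split $\{u,w\}$. No other vertex does, since it is adjacent to
all of $u,v,w$ or to none. Hence $\sim$ is transitive. A class is a module
because any two of its vertices form one. It is complete or edgeless because,
within it, two pairs that share a vertex are both edges or both non-edges.

Now let $s\ge3$, and suppose that two distinct modules $A,B$ of size $s$
intersect. The set $A\cap B$ is a module, since a vertex outside it lies outside
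$A$ or outside $B$. The set $A\setminus B$ is a module too. Indeed, only a
vertex $z\in A\cap B$ could split it. Fix $b\in B\setminus A$. For
$a\in A\setminus B$ we have $az\in E\iff ab\in E$, as $a$ does not split $B$,
and the right side does not depend on $a$, as $b$ does not split~$A$. Both
$A\cap B$ and $A\setminus B$ are smaller than $A$, so both are singletons. This
gives $s=2$, a contradiction.

Thus the classes are the modules of size $s$ and the remaining singletons. A
module of size $s$ induces a prime graph by Observation~\ref{obs:basic}(1) and
the choice of~$s$. Finally $s\ne3$: a graph on three vertices has a vertex of
even degree, and the other two vertices form a module.
\end{proof}

The classes of $\sim$ are the \emph{blocks} of $G$. If $|V|\ge2$, there are
fewer blocks than vertices.

\begin{lemma}\label{lem:beta}
There is a formula $\beta(x,y)$ that defines $\sim$ in every graph.
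\end{lemma}

\begin{proof}
Start with $\{x,y\}$ and keep adding all vertices that split the current set.
Every module containing $x$ and $y$ contains each added vertex, and the final
set is a module. Hence
\[
\mu(x,y,z):=\bigl[\ifp_{X,z}\ z=x\lor z=y\lor
 \exists a,b\,\bigl(X(a)\land X(b)\land E(z,a)\land\lnot E(z,b)\bigr)\bigr](z)
\]
defines the least module containing $x$ and $y$. For $x\neq y$ the smallest size
of such a module is~$s$, so we can take
\[
\beta(x,y):=\ x=y\ \lor\ \forall x',y'\,
 \bigl(x'\ne y'\to \#z\,\mu(x,y,z)\le\#z\,\mu(x',y',z)\bigr).\qedhere
\]
\end{proof}

\section{Modular Decomposition Theorem}\label{sec:mdt}

We first explain how a colored graph can stand for a larger graph. We then state
and prove the theorem, and end with its variations.

\subsection{Codes and Expansions}
A \emph{code} of a graph $F$ with $m$ vertices is a relation
\[
\{(\pi(a),\pi(b))\mid a=b\text{ or }ab\in E(F)\}\subseteq[m]^2,
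\]
where $\pi\colon V(F)\to[m]$ is any bijection. The diagonal of a code lists the
vertices, and the other pairs list the edges. Every code contains $(1,1)$.

Call an LO-colored graph $H^*$ \emph{expandable} if $M=[n]$ with the natural
order, every color $L_v$ is a code of some graph $F_v$, and
$\sum_v|V(F_v)|\le n$. Its \emph{expansion} is obtained by substituting $F_v$
for each vertex $v$. That is, the vertices of the expansion are the pairs
$(v,a)$ with $(a,a)\in L_v$. Distinct vertices $(v,a)$ and $(w,b)$ are adjacent
if $vw\in E$, or if $v=w$ and $(a,b)\in L_v$.

\subsection{The Modular Decomposition Theorem}
For a graph class $\CC$, let $\Cprim$ consist of the LO-colored graphs whose
underlying graph lies in $\CC$, is prime, and has at least four vertices.

\begin{theorem}[Gru{\ss}ien~\cite{Gru19}]\label{thm:main}
Suppose that the graph class $\CC$ is closed under induced subgraphs and that
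$\Cprim$ has an $\FPC$-canonization, possibly with parameters. Then $\CC$ has an
$\FPC$-canonization without parameters.
\end{theorem}

\subsection*{Sketch of the Proof}
We maintain a partition of $G\in\CC$ into modules and a code for each part,
starting from the singletons. In one round we merge the parts that lie in a
common block of the quotient. A block, colored with the codes of its parts, can
be canonized, and expanding the ordered copy gives a code for the merged part.
When only one part is left, its code is the required copy of $G$.

\subsection*{Step 1: From a Canonization to a Code of the Expansion}

\begin{lemma}\label{lem:expand}
Let $\CD$ be a class of LO-colored graphs with a parameterized canonization.
There is a formula $\psi_\CD(p,q)$ that defines, in every expandable
$H^*\in\CD$, a code of the expansion of $H^*$.
\end{lemma}

\begin{proof}
Given any linear order $\le$ on the universe of $H^*$, number the vertices
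$(v,a)$ of the expansion lexicographically by
\[
\pos(v,a):=\#(v',a')\,
 \bigl(L(v',a',a')\land(v'<v\lor(v'=v\land a'\le a))\bigr).
\]
These numbers are at most $|M|$, so they lie in the number sort. Then
\begin{align*}
\chi(p,q):=\exists v,a,w,b\,\bigl(
 &L(v,a,a)\land L(w,b,b)\land p=\pos(v,a)\land q=\pos(w,b)\\
 &\land\,(E(v,w)\lor(v=w\land L(v,a,b)))\bigr)
\end{align*}
defines a code of the expansion in $(H^*,\le)$.

Let $\Theta(\bar x)$ be the canonization of $\CD$. For each admissible $\bar c$,
the structure $\Theta[H^*,\bar c]$ is isomorphic to $(H^*,\le)$ for some order
$\le$. So $\chi^{-\Theta}(\bar c,p,q)$ defines a code $C_{\bar c}$ of the
expansion. Let $\psi_\CD(p,q)$ say that $(p,q)\in C_{\bar c}$ for some
admissible $\bar c$ such that $C_{\bar c}\le_{\lex}C_{\bar d}$ for all
admissible $\bar d$. This formula defines the least of these codes.
\end{proof}

\subsection*{Step 2: Complete and Edgeless Graphs}

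\begin{lemma}\label{lem:sort}
The class $\mathcal K^*$ of LO-colored graphs with a complete or edgeless
underlying graph has an $\FPC$-canonization.
\end{lemma}

\begin{proof}
Let $m=|M|$. The copy has universe $[m+|V|]$, taken from the number sort, with
the natural order. The elements of $M$ are represented by their positions
$1,\dots,m$ under $\trianglelefteq$. The remaining numbers form a complete or
edgeless graph, as $V$ does. Vertex $m+i$ receives the color of any $v\in V$
with
\[
|\{w\in V\mid L_w<_{\lex}L_v\}|\;<\;i\;\le\;|\{w\in V\mid L_w\le_{\lex}L_v\}|.
\]
All of this is definable by counting. The rule lists the colors in increasing
order with their multiplicities. The result is a copy of the input, because in a
complete or edgeless graph only these multiplicities matter.
\end{proof}

From now on let $\CC$ be as in Theorem~\ref{thm:main}. Let $\psi(p,q)$ behave as
$\psi_{\mathcal K^*}$ if the underlying graph is complete or edgeless, which is
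a first-order condition, and as $\psi_{\Cprim}$ otherwise. Then $\psi$ defines a
code of the expansion in every expandable member of $\mathcal K^*\cup\Cprim$.

\subsection*{Step 3: One Round of Contraction}
Let $G=(V,E)\in\CC$ and $n=|V|$. A \emph{state} of $G$ is a partition $\CP$ of
$V$ into modules, together with a code $C_X$ of $G[X]$ for each $X\in\CP$. We
identify it with the relation
\[
S=\bigcup_{X\in\CP}X\times X\times C_X\ \subseteq\ V^2\times N(G)^2 .
\]
Thus $S(x,y,1,1)$ says that $x$ and $y$ lie in the same part, and $S(x,x,p,q)$
says that $(p,q)$ belongs to the code of the part containing~$x$.

\begin{lemma}\label{lem:round}
There is a formula $\sigma(S,u,v,p,q)$ that, for every $G\in\CC$ and every state
$S$ of $G$, defines a state $S'$ of $G$. If $S$ has $k$ parts, then $S'$ has at
most $\max(1,k-1)$ parts.
\end{lemma}

\begin{proof}
Let $Q=G/\CP$. The parts of $S'$ are the sets $X_B=\bigcup B$, where $B$ is a
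block of~$Q$. They are modules by Lemma~\ref{lem:blocks} and
Observation~\ref{obs:basic}(3), and there are at most $\max(1,k-1)$ of them.

For a block $B$, let $H_B^*$ be the LO-colored graph with underlying graph
$Q[B]$ and $M=[n]$ in which each $X\in B$ has color $C_X$. It is expandable.
Since the parts are modules, its expansion is isomorphic to $G[X_B]$. By
Observation~\ref{obs:basic}(2) we have $Q[B]\in\CC$, so
$H_B^*\in\mathcal K^*\cup\Cprim$ by Lemma~\ref{lem:blocks}. Hence $\psi$ defines
a code of $G[X_B]$ in $H_B^*$. We give $X_B$ this code, which completes the
state~$S'$.

It remains to write down $\sigma$. The graph $Q$ is produced by the transduction
with parameter $S$ that keeps all vertices, identifies $x$ and $y$ when
$S(x,y,1,1)$, and has the edge formula
\[
\eta(x,y):=E(x,y)\land\lnot S(x,y,1,1).
\]
Let $\beta'(S,x,y)$ be the pull-back of $\beta$ from Lemma~\ref{lem:beta}. It
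says that $x$ and $y$ lie in the same set $X_B$.

A second transduction $\Gamma(S,v)$ works on pairs $(x,r)$ of a vertex and a
number. The pair $(x,0)$ represents the part containing $x$, and for $r>0$ the
pair $(x,r)$ represents $r\in M$:
\begin{align*}
\theta_U(x,r)&:=\beta'(S,v,x), &
\theta_\approx(x,r,x',r')&:=r=r'\land(r>0\lor S(x,x',1,1)),\\
\theta_V(x,r)&:=r=0, &
\theta_E(x,r,x',r')&:=r=r'=0\land\eta(x,x'),\\
\theta_M(x,r)&:=r>0, &
\theta_\trianglelefteq(x,r,x',r')&:=0<r\le r',\\
&&\theta_L(x,r,x',r',x'',r'')&:=r=0\land S(x,x,r',r'').
\end{align*}
We have $\Gamma[G,S,v]\cong H_B^*$ for every $v\in X_B$. Therefore $S'$ is
defined by
\[
\sigma(S,u,v,p,q):=\beta'(S,u,v)\land\psi^{-\Gamma}(S,v,p,q).\qedhere
\]
\end{proof}

\subsection*{Step 4: Iterating the Rounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_0=\{(v,v,1,1)\mid v\in V\}$, the state whose parts are the singletons,
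and let $S_{t+1}=(S_t)'$. By Lemma~\ref{lem:round}, the state $S_n$ has the
single part $V$, so it holds a code of $G$.

To define $S_n$, we record the round in an extra number variable. Consider the
inflationary induction that adds $(t,u,v,p,q)$ to a relation $T$ whenever
\[
(t=0\land u=v\land p=q=1)\ \lor\
\exists t'\,\bigl(t=t'+1\land\exists x\,T(t',x,x,1,1)
   \land\sigma(T_{t'},u,v,p,q)\bigr).
\]
Here $\sigma(T_{t'},\dots)$ is $\sigma$ with every atom $S(\cdots)$ replaced by
$T(t',\cdots)$. Every state contains the tuples $(x,x,1,1)$. By induction on
$k\le n+1$, stage $k$ is therefore $\bigcup_{t<k}\{t\}\times S_t$. As $t$ ranges
over $\{0,\dots,n\}$, stage $n+1$ is the fixed point $T^\infty$.

Take the universe $[n]\subseteq N(G)$ with its natural order, and join $p\ne q$
if $\exists x\,T^\infty(n,x,x,p,q)$. This transduction has no parameters and
defines an ordered copy of every $G\in\CC$.
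\end{proof}

\begin{example}
Let $G$ consist of an edge $ab$ and two isolated vertices $c,d$. The first round
forms $\{a,b\}$ and $\{c,d\}$, and the second merges them. The set $\{c,d\}$ is
not a node of Gallai's decomposition tree, whose root has the children
$\{a,b\}$, $\{c\}$ and $\{d\}$. So the loop does not in general compute that
tree, and its invariant does not require it to.
\end{example}

\subsection{Variations of the Modular Decomposition Theorem}
The following two variations from~\cite{Gru19} are now immediate. A graph class
has \emph{definable orders} if there is a formula $\varphi(\bar x,y,z)$ that
defines a linear order on the vertices of each member for some value
of~$\bar x$.

\begin{corollary}\label{cor:orders}
If $\CC$ is closed under induced subgraphs and its prime members have definable
orders, then $\CC$ has an $\FPC$-canonization.
\end{corollary}

\begin{proof}
Pull $\varphi$ back along the transduction that takes an LO-colored graph to its
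underlying graph. Declare a tuple admissible if the pull-back defines a linear
order on $V$, and continue this order by $M$, ordered by $\trianglelefteq$. This
is a parameterized canonization of $\Cprim$, so Theorem~\ref{thm:main} applies.
\end{proof}

A \emph{polynomial-time canonization} is a polynomial-time algorithm that
returns an ordered copy of its input and has isomorphic outputs on isomorphic
inputs.

\begin{corollary}
If $\CC$ is closed under induced subgraphs and $\Cprim$ has a polynomial-time
canonization, then so does $\CC$.
\end{corollary}

\begin{proof}
Compute $S_0,\dots,S_n$, using the given algorithm to order the prime blocks.
All codes are subsets of $[n]^2$, so each round takes polynomial time. The code
assigned to $X_B$ depends only on the isomorphism type of $H_B^*$. By induction
on $t$, an isomorphism between two inputs maps the state $S_t$ of one to that of
the other. Their final codes are therefore equal.
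\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies unchanged to any extension of $\FPC$
that is closed under the formation rules of $\FPC$ and satisfies
Proposition~\ref{prop:pull}.
\end{remark}

\section{Capturing Polynomial Time on Permutation Graphs}\label{sec:perm}

We now derive the main application in~\cite{Gru19}. By
Corollary~\ref{cor:orders}, the task is to define orders on prime permutation
graphs.

\subsection{Preliminaries}
A \emph{realizer} of $G=(V,E)$ is a pair $(<_1,<_2)$ of strict linear orders on
$V$ that disagree exactly on the edges. A \emph{permutation graph} is a graph
with a realizer. Realizers can be restricted to subsets, so this class is closed
under induced subgraphs.

Fix $w\in V$. As in~\cite{Gru19}, let $(R_1,R_2)$ be the least pair of
transitive relations on $V$ such that
\begin{enumerate}
\item $(w,v)\in R_1$ for all $v\ne w$, and
\item if $(x,y)\in R_i$, then $R_{3-i}$ contains $(y,x)$ when $xy\in E$, and
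      $(x,y)$ otherwise.
\end{enumerate}
This pair is a simultaneous least fixed point of first-order formulas. Hence
$R_1$ is definable with parameter~$w$.

\subsection{Defining Orders on Prime Permutation Graphs}

\begin{lemma}\label{lem:perm}
If $G$ is prime, $(<_1,<_2)$ is a realizer of $G$, and $w$ is the first vertex
of $<_1$, then $R_1$ equals $<_1$.
\end{lemma}

\begin{proof}
The realizer is transitive and satisfies (1) and (2), so
$R_i\subseteq{<_i}$ for $i=1,2$. By (2), two vertices are comparable in $R_1$ if
and only if they are comparable in $R_2$. Call such a pair \emph{settled}. We
must show that all pairs of distinct vertices are settled.

Suppose that $zx$ and $zy$ are settled and that $z$ splits $\{x,y\}$. The two
orders disagree on exactly one of $zx$ and $zy$, so $z$ lies between $x$ and $y$
in one of them, say in $<_i$. Both of these comparisons belong to $R_i$, and
transitivity settles $xy$.

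Let $K$ be a connected component of the graph of unsettled pairs. A vertex
$z\notin K$ forms a settled pair with every vertex of $K$. By the previous
paragraph it splits no unsettled pair in $K$, and by connectivity it does not
split $K$. So $K$ is a module of $G$. By (1), the set $\{w\}$ is a component, so
no other component is all of $V$. Since $G$ is prime, every component is a
singleton.
\end{proof}

Thus the reflexive closure of $R_1$ defines orders on the prime permutation
graphs, and Corollary~\ref{cor:orders} gives the following result.

\begin{theorem}[Gru{\ss}ien~\cite{Gru19}]
Permutation graphs have an $\FPC$-canonization. In particular, $\FPC$ captures
$\PTIME$ on them.
\end{theorem}

\section{Conclusion}
To pass from prime graphs to a class closed under induced subgraphs, it is
enough to find, in every graph, a definable way to contract some complete,
edgeless or prime modules. The smallest modules provide one, and no global
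decomposition is needed.

Gru{\ss}ien's longer route also proves a separate result: the modular
decomposition is definable in symmetric transitive closure logic with counting
($\STCC$), and hence computable in logarithmic space. We neither use nor reprove
that result. Our loop may run for linearly many rounds and gives no such space
bound.

\end{document}
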